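\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{An Operator Norm Approach to Tensor Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Chandra and Ferdinand on the $\mathrm T^4_3$ and $\mathrm T^4_4$ tensor field theories: convergence of the renormalized Langevin dynamic, coming down from infinity, tightness of the measures, and a uniform bound on their Laplace transforms. We read the free field as a matrix and measure it in operator norm. This reduces the stochastic estimates to a few second moments of Gaussian polynomials of degree at most three. No diagrams, multiscale analysis or variational formula are needed, and the dynamic converges globally in time.
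\end{abstract}

\tableofcontents

\section{Introduction}

The $\Phi^4_d$ measures weight a Gaussian free field by a local quartic interaction. Stochastic analysis offers two ways of constructing them when $d\le 3$. One realises the measure as the equilibrium of a Langevin dynamic \cite{PW,DD,Hai,MW,GH}. The other expresses its Laplace transform through a control problem \cite{BG}. Chandra and Ferdinand \cite{CF} carried both methods over to tensor field theories, where the interaction is non-local. We show that their results follow from one much shorter argument, in which the interaction is treated throughout as a product of matrices.

\subsection{Tensor field theories}

Let $d\in\{2,3,4\}$, and give $\T=\R/2\pi\Z$ its normalised Lebesgue measure. For each color $c\in\{1,\dots,d\}$, a real function $\phi$ on $\T^d$ is the kernel of an operator $\phi_c:L^2(\T^{d-1})\to L^2(\T)$ whose output variable is $x_c$. The interaction of the $\mathrm T^4_d$ model is
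\[
\|\phi\|_{M^4}^4=\sum_{c=1}^d\Tr\big((\phi_c\phi_c^*)^2\big)\,.
\]
The next definition lets us treat sharp and smooth cut-offs together.

\begin{definition}
Fix $\Lambda\ge1$. A finitely supported $\Gamma:\Z^d\to[0,\infty)$ is an \emph{admissible covariance} if it is invariant under permutations and sign changes of the coordinates and, for all $k=(m,l)\in\Z\times\Z^{d-1}$,
\begin{equation}\label{eq:adm}
\Gamma(k)\le\Lambda\ang{k}^{-2}\,,\qquad|\Gamma(m,l)-\Gamma(0,l)|\le\Lambda m^2\ang l^{-4}\,,
\end{equation}
where $\ang k^2=1+|k|^2$.
\end{definition}

Both cut-offs of \cite{CF} are admissible, with $\Lambda$ independent of the cut-off scale. For $\Gamma_N(k)=\mathbf 1_{|k|_\infty\le N}\ang k^{-2}$, note that $\ang l^2\le4m^2$ when $|l|_\infty\le N<|m|$. For $\Gamma^t(k)=\varrho(\ang k/t)^2\ang k^{-2}$, with $\varrho$ smooth, non-increasing and compactly supported, apply the mean value theorem in the variable $\ang k^2$.

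Define the renormalized tadpole and the renormalization constants by
\begin{gather*}
r(m)=\sum_{l\in\Z^{d-1}}\big(\Gamma(m,l)-\Gamma(0,l)\big)\,,\qquad R(k)=\sum_{c=1}^dr(k_c)\,,\\
a_1=\sum_l\Gamma(0,l)\,,\qquad a_2=\mathbf 1_{d=4}\sum_lR(0,l)\Gamma(0,l)^2\,,\qquad a=a_1-a_2\,.
\end{gather*}
Let $g_\Gamma$ be the centred Gaussian measure whose covariance is the Fourier multiplier $\Gamma$. The regularized $\mathrm T^4_d$ measure is
\begin{equation}\label{eq:nu}
\mathrm d\nu_\Gamma(\phi)\propto\exp\Big(-\frac14\|\phi\|_{M^4}^4+\frac{da}2\|\phi\|_{L^2}^2\Big)\,\mathrm dg_\Gamma(\phi)\,.
\end{equation}
We write $\nu_N=\nu_{\Gamma_N}$. In this case $da$ is exactly the counterterm of \cite{CF}, namely $\mathfrak C^1_N$ for $d=3$ and $\mathfrak C^1_N-\mathfrak C^2_N$ for $d=4$. A coupling constant $\lambda>0$ can be scaled away by replacing $\Gamma$ with $\lambda^{1/2}\Gamma$.

Tensor field theories go back to \cite{BR}. The $\mathrm T^4_3$ and $\mathrm T^4_4$ models were first constructed at small coupling in \cite{DR,RV}, by multiscale loop vertex expansions. Those expansions also give Borel summability, which we do not address. The construction of \cite{CF} holds at any coupling, and its stochastic estimates rest on a multiscale analysis of colored graphs.

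The closest later work that we know of is \cite{SWW}, on the two-dimensional Moyal model. It works in $L^2$-based spaces of matrices and obtains global solutions. Its analogue of the operator $v\mapsto Xv^*X$ below is controlled by estimating 105 diagrams.

\subsection{Main results}

We set $\sigma=(d-2)/2$ and write $\cC^s$ for the H\"older--Besov spaces.

\subsubsection{Langevin dynamic}

Let $V$ be the finite-dimensional space of real functions with frequencies in the support of $\Gamma$, and let $\Pi$ be the orthogonal projection onto $V$. With $\cL=\partial_t+\Gamma^{-1}$ and $\xi$ a space-time white noise, the Langevin dynamic of $\nu_\Gamma$ on $V$ is
\begin{equation}\label{eq:LD}
\cL\phi=-\Pi\sum_c(\phi_c\phi_c^*-a)\phi_c+\sqrt2\,\Pi\xi\,.
\end{equation}
For $\Gamma=\Gamma_N$ we have $\cL=\partial_t+1-\Delta$, and we add a subscript $N$ to $\Pi$, $\phi$ and the other objects. We write $\phi=\Psi+v$, where $\Psi$ is the explicit shift of \cite{CF}, recalled in \eqref{eq:shift}.

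\begin{theorem}\label{thm:dyn}
Let $d\in\{3,4\}$ and $\Gamma=\Gamma_N$. The solutions of \eqref{eq:LD} are global and satisfy the following.
\begin{enumerate}
\item[(i)] There are random variables $K_N(t)$, depending only on the noise before time $t$ and with every moment bounded uniformly in $N$ and $t$, such that
\[
\|v_N(t)\|_{L^2}^2\lesssim t^{-3/2}+\int_0^tK_N(\tau)^{20}\,\mathrm d\tau
\]
uniformly in $N$, in $t>0$ and in the initial condition.
\item[(ii)] Let $1<\gamma<\frac32$, $v_0\in\cC^\gamma$ and $v_N(0)=\Pi_Nv_0$. For all $T,\epsilon>0$ and $\gamma'<\gamma$, $v_N$ converges in probability in $C([0,T],\cC^{\gamma'})$, and $\phi_N$ does so in $C([0,T],\cC^{-\sigma-\epsilon})$. The limits are continuous in probability as functions of $v_0$. If $d=3$, then $v_N-e^{t(\Delta-1)}\Pi_Nv_0$ converges in $C([0,T],\cC^{3/2-\epsilon})$.
\end{enumerate}
\end{theorem}

This contains the theorem on the dynamic in \cite[Section~1.2]{CF}, with the same constants, shift and initial data. There the convergence holds only up to a random time. We separate the free evolution in the last statement because $\Pi_Nv_0$ need not converge in $\cC^\gamma$ itself. Remark~\ref{rem:split} gives the corresponding refinement for $d=4$.

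\subsubsection{The measures}

\begin{theorem}\label{thm:meas}
Let $d\in\{2,3,4\}$, $\epsilon,L>0$ and $p\ge1$. Uniformly over admissible covariances,
\begin{equation}\label{eq:laplace}
\E_{\nu_\Gamma}\exp\big(L\|\phi\|_{\cC^{-\sigma-\epsilon}}\big)\lesssim1\,,
\end{equation}
and $\phi\sim\nu_\Gamma$ can be coupled with $\Psi(0)$ so that
\begin{equation}\label{eq:coupling}
\E\|\phi-\Psi(0)\|_{L^2}^p\lesssim1\,.
\end{equation}
In particular, $\E_{\nu_\Gamma}e^{-f}\lesssim1$ for every measurable $f$ of at most linear growth on $\cC^{-\sigma-\epsilon}$. The measures $\nu_\Gamma$ are tight on $\cC^{-\sigma-\epsilon}$ and on $H^{-\sigma-\epsilon}$. Both bounds pass to every subsequential limit of $(\nu_N)$.
\end{theorem}

This contains the two remaining theorems of \cite[Section~1.2]{CF}, which are proved there by two different methods. The variational part of that paper uses another formula for the second counterterm, and Appendix~\ref{app:const} shows that \eqref{eq:laplace} covers it too.

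\begin{remark}
Three observations shorten the proof.
\begin{itemize}
\item In $d=4$ the free field $X$ is a bounded operator $H^\alpha(\T^3)\to L^2(\T)$ for $\alpha>\frac12$, although it is Hilbert--Schmidt only for $\alpha>1$. The criterion for random operators in \cite[Section~5]{CF} goes through Hilbert--Schmidt sums. For $v\mapsto Xv^*X$ it gives a loss of two derivatives, so the equation has to be substituted into itself. With the operator norm the loss is just over one derivative.
\item The roughest part of the first correction to $X$ is itself Gaussian. Hence $\Psi$ is a Gaussian field plus an element of $H^\alpha$, and that element obeys the same deterministic inequalities as $v$. This replaces the graph analysis of \cite[Section~6]{CF}.
\item The energy inequality tolerates an extra drift bounded in $H^{-1}$, so it also controls the Laplace transform.
\end{itemize}
Several ingredients are borrowed. The shift, the use of random operators and the plan of an $L^2$ estimate with interpolation between $M^4$ and $H^1$ come from \cite{CF}, following \cite{DD,MW}. Bounding a random matrix $A$ by splitting $AA^*$ into a diagonal and a Hilbert--Schmidt part is an argument of Bourgain \cite{Bou}; see also \cite{DNY}. The renormalized tadpole is absorbed into a diagonal operator in \cite{DR,RV}. Proving exponential integrability through the dynamic of a tilted measure is an idea of Hairer and Steele \cite{HS}.
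\end{remark}

\subsection{Notation and conventions}

We use the real orthonormal basis $e_0=1$, $e_m=\sqrt2\cos mx$, $e_{-m}=\sqrt2\sin mx$ ($m\ge1$) of $L^2(\T)$, and its tensor powers. A field $f$ is then a real array $(f_k)_{k\in\Z^d}$. The operator $f_c$ is the matrix $(f_{ml})$, where $m=k_c$ and $l$ collects the other coordinates.

We drop the color from the notation. All factors of a matrix product have the same color, a product such as $fg^*h$ is read again as a field, and norms include a maximum over colors. Thus $\mathcal N^c(f,g,h)$ in \cite{CF} is $hg^*f$. A function of $m$, such as $r$, also denotes a diagonal matrix.

We write $\|\cdot\|_s$ for the $H^s$ norm on a torus of any dimension, $\|\cdot\|_{s\to s'}$ for the operator norm from $H^s$ to $H^{s'}$, and $(\cdot,\cdot)$ for the $L^2$ pairing. We fix $\kappa\in(0,\frac14)$, which may be taken as small as needed, and set
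\[
\alpha=\tfrac12+\kappa\,,\qquad[f]=\|f\|_{\alpha\to0}\,.
\]
Implicit constants may depend on $\Lambda$ and on exponents, but not otherwise on $\Gamma$. A random variable is $O(1)$ if each of its moments is bounded uniformly in $\Gamma$ and in time. Sums and products of such variables are $O(1)$. By hypercontractivity \cite{Jan}, all moments of a Hilbert norm are equivalent on Wiener chaoses of bounded order, so for such norms it is enough to bound the second moment.

\section{Renormalization and the remainder equation}

\subsection{Estimates on the nonlinearity}

\begin{lemma}[Matrix products]\label{lem:prod}
For fields $f,g$ and an operator $A$ acting on functions on $\T$, we have $[f]\le\|f\|_0$ and
\[
\|fg^*\|_\HS\le[f]\,\|g\|_\alpha\,,\qquad\|Af\|_{-\alpha}\le\|A\|_\HS\,[f]\,,\qquad\|Af\|_{-\alpha}\le\|A\|_{\alpha\to-\alpha}\|f\|_\alpha\,.
\]
\end{lemma}

\begin{proof}
Let $J$ be the diagonal matrix $\ang l^\alpha$, so that $[f]$ is the operator norm of $fJ^{-1}$. This is at most $\|f\|_\HS=\|f\|_0$. For the next two bounds use $fg^*=(fJ^{-1})(gJ)^*$ and $\|Af\|_{-\alpha}\le\|AfJ^{-1}\|_\HS$. For the last one apply $A$ to each column of $f$ and use $\ang m\le\ang k$.
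\end{proof}

If $B=\Psi\Psi^*-a$ and $\phi=\Psi+v$, then
\begin{equation}\label{eq:expand}
\sum_c(\phi\phi^*-a)\phi=\sum_cB\Psi+G(\Psi,B,v)\,,
\end{equation}
where
\[
G(\Psi,B,v)=\sum_c\big(Bv+\rho(\Psi+v)\big)\,,\qquad\rho=\Psi v^*+v\Psi^*+vv^*\,.
\]
Lemma~\ref{lem:prod} gives $\|\rho\|_\HS\le(2[\Psi]+\|v\|_0)\|v\|_\alpha$. For $K\ge1+[\Psi]+\|B\|_{\alpha\to-\alpha}$ it therefore gives
\begin{equation}\label{eq:G}
\|G(\Psi,B,v)\|_{-\alpha}\lesssim(K+\|v\|_0)^2\|v\|_\alpha\,.
\end{equation}
Since $G$ is a sum of multilinear terms, the same lemma shows, for a second triple marked by primes, that
\begin{equation}\label{eq:Glip}
\|G-G'\|_{-\alpha}\lesssim\big(K+K'+\|v\|_\alpha+\|v'\|_\alpha\big)^2\big([\Psi-\Psi']+\|B-B'\|_{\alpha\to-\alpha}+\|v-v'\|_\alpha\big)\,.
\end{equation}

\subsection{The shift}

Let $\cL^{-1}f(t)=\int_0^te^{-(t-\tau)/\Gamma}f(\tau)\,\mathrm d\tau$, and let $\underline\cL^{-1}$ be the same integral started at $-\infty$. The stationary free field is $X=\sqrt2\,\underline\cL^{-1}\Pi\xi$. For $d\le3$ put $P=Q=0$. For $d=4$ put
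\begin{align*}
P&=\underline\cL^{-1}\Pi\sum_c(XX^*-a_1)X\,,\\
Q&=\cL^{-1}\Pi\sum_c\big((XX^*-a_1)P+(XP^*+PX^*-a_2)X\big)\,.
\end{align*}
The shift, its renormalized square, and its error as a solution of \eqref{eq:LD} are
\begin{equation}\label{eq:shift}
\Psi=X-P+Q\,,\qquad B=\Psi\Psi^*-a\,,\qquad S=\cL(Q-P)+\Pi\sum_cB\Psi\,.
\end{equation}
By \eqref{eq:expand}, $\phi=\Psi+v$ solves \eqref{eq:LD} if and only if $v$ solves the ordinary differential equation
\begin{equation}\label{eq:v}
\cL v=-\Pi G(\Psi,B,v)-S\,.
\end{equation}
The next lemma, proved in Section~\ref{sec:sto}, is the only stochastic estimate needed for the uniform bounds on the measures.

\begin{lemma}[Stochastic objects 1]\label{lem:sto1}
The following quantity is $O(1)$:
\[
K(t)=1+[\Psi(t)]+\|B(t)\|_{\alpha\to-\alpha}+\|S(t)\|_{-\alpha}+\|\Psi(t)\|_{\cC^{-\sigma-2\kappa}}+\|Q(t)\|_0\,.
\]
\end{lemma}

\section{$L^2$ estimates and tightness of the measures}

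\subsection{Coming down from infinity}

\begin{proposition}[Energy inequality]\label{prop:energy}
Let $F:V\to\R$ be smooth, with $|F(f)-F(g)|\le L\|f-g\|_1$. Let $\phi=\Psi+v$ solve \eqref{eq:LD} with the extra drift $\nabla F(\phi)$ on the right-hand side. Then $\phi$ is global and, with constants depending on $L$,
\begin{equation}\label{eq:cdfi}
\|v(t)\|_0^2\lesssim\min\big(\|v(0)\|_0^2,t^{-3/2}\big)+\int_0^tK^{20}\,,\qquad\int_1^2\|v\|_1^2\lesssim\int_0^2K^{20}\,.
\end{equation}
\end{proposition}

\begin{proof}
Put $q=vv^*$, $\theta=\Psi v^*$ and $D=1+\|v\|_1^2+\sum_c\|q\|_\HS^2$. Splitting the trace at $|m|=M=D^{1/5}$ gives
\begin{equation}\label{eq:interp}
\|v\|_0^2=\Tr q\le(2M+1)^{1/2}\|q\|_\HS+M^{-2}\|v\|_1^2\lesssim D^{3/5}\,.
\end{equation}
Since $\alpha<\frac34$, it follows that $\|v\|_\alpha^2\le\|v\|_0^{1/2}\|v\|_1^{3/2}\lesssim D^{9/10}$.

We pair the equation for $v$ with $v$. As $\rho=\theta+\theta^*+q$,
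\[
\big(\rho(\Psi+v),v\big)=\tfrac12\|\theta+\theta^*\|_\HS^2+3\Tr(\theta q)+\|q\|_\HS^2\ge\tfrac12\|q\|_\HS^2-\tfrac92\|\theta\|_\HS^2\,.
\]
Lemma~\ref{lem:prod} gives $\|\theta\|_\HS\le K\|v\|_\alpha$ and $|(Bv,v)|\le K\|v\|_\alpha^2$. Moreover $(\Gamma^{-1}v,v)\ge\Lambda^{-1}\|v\|_1^2$ and $|(\nabla F-S,v)|\le(L+K)\|v\|_1$. Every error term is thus at most a constant times $K^2D^{9/10}$. By Young's inequality there are $c_0,c_1>0$ such that
\begin{equation}\label{eq:energy}
\partial_t\|v\|_0^2+c_0D\le c_1K^{20}\,.
\end{equation}

The function $z(t)=\|v(t)\|_0^2-c_1\int_0^tK^{20}$ is therefore decreasing, which rules out explosion. If $z(t)>0$, then \eqref{eq:interp} gives $-z'\gtrsim z^{5/3}$ on $[0,t]$, and so $z(t)\lesssim t^{-3/2}$. This proves the first bound. For the second, integrate \eqref{eq:energy} over $[1,2]$ and use the first bound at $t=1$.
\end{proof}

The case $F=0$, together with Lemma~\ref{lem:sto1}, is Theorem~\ref{thm:dyn}(i).

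\subsection{Laplace transforms and tightness}

We use a standard finite-dimensional fact \cite[Section~2.2]{Roy}. If $H$ is smooth, $e^{-H}$ is integrable, and the diffusion with generator $\Delta-\nabla H\cdot\nabla$ does not explode, then the probability measure proportional to $e^{-H}$ is invariant for it.

\begin{proof}[Proof of Theorem~\ref{thm:meas}]
Take $2\kappa\le\epsilon$ and write $\|\cdot\|$ for the norm of $\cC^{-\sigma-\epsilon}$. By Besov embedding, $\|f\|\lesssim\|f\|_1$. Mollifying $L\|\cdot\|$ on $V$ gives a smooth $F$ with $|F-L\|\cdot\||\le1$, whose Lipschitz constant for $\|\cdot\|_1$ is at most a fixed multiple of $L$. Let $\tilde\nu$ be the probability measure proportional to $e^F\nu_\Gamma$. By Jensen's inequality,
\[
\log\E_{\nu_\Gamma}e^F=-\log\E_{\tilde\nu}e^{-F}\le\E_{\tilde\nu}F\le1+L\,\E_{\tilde\nu}\|\phi\|\,.
\]
The measure $\tilde\nu$ is invariant for the dynamic of Proposition~\ref{prop:energy}. Start that dynamic from $\tilde\nu$, independently of $\xi$. Then \eqref{eq:cdfi} and Lemma~\ref{lem:sto1} give
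\[
\E_{\tilde\nu}\|\phi\|=\E\int_1^2\|\Psi+v\|\lesssim\E\int_1^2\big(K+\|v\|_1\big)\lesssim1\,.
\]
This proves \eqref{eq:laplace}. Tightness follows because $\epsilon$ is arbitrary and $\cC^{-\sigma-\epsilon/2}$ embeds compactly into both $\cC^{-\sigma-\epsilon}$ and $H^{-\sigma-\epsilon}$.

Now take $F=0$ and start from $\nu_\Gamma$. Then $\phi(1)\sim\nu_\Gamma$, and $(X-P)(1)$ has the law of $\Psi(0)$. Their difference is $v(1)+Q(1)$, which is $O(1)$ in $L^2$. This is \eqref{eq:coupling}.

Finally, the joint laws of these couplings are tight and the norms in both bounds are lower semicontinuous. The bounds therefore pass to subsequential limits. For $\Gamma=\Gamma_N$, the second marginal is the law of $\lim_N\Psi_N(0)$, which exists by Lemma~\ref{lem:sto2} below.
\end{proof}

\section{Global well-posedness for dynamical $\mathrm T^4_3$ and $\mathrm T^4_4$}

In this section $d\in\{3,4\}$ and $\Gamma=\Gamma_N$. The space $V$ is now a tensor power, so it is stable under $(f,g,h)\mapsto fg^*h$. We can therefore drop $\Pi$ in front of every nonlinear term.

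For dyadic $M\ge1$, let $\delta^M_x=\Pi_M\delta_x$ be the Dirichlet kernel centred at $x\in\T^n$. It satisfies
\begin{equation}\label{eq:dirichlet}
\|\delta_x^M\|_{-s}\lesssim M^{n/2-s}\quad(s<n/2)\,,\qquad\|\delta_x^M\|_{L^1}\lesssim M^\kappa\,.
\end{equation}
For a field $f$ and $(x,y)\in\T\times\T^{d-1}$ we have $\Pi_Mf(x,y)=(\delta_x^M,f\delta_y^M)$. The following lemma is also proved in Section~\ref{sec:sto}.

\begin{lemma}[Stochastic objects 2]\label{lem:sto2}
For $0\le b<\frac12$, the quantity
\[
K_b=K+\|\Psi\|_{\alpha+b\to b}+\|B\|_{1\to-\kappa}+\|S\|_{\cC^{-\alpha-\kappa}}+\sup_{M,y}M^{b-\sigma-\kappa}\|\Psi\delta_y^M\|_{-b}
\]
is $O(1)$. As $N,N'\to\infty$, every moment of
\[
\eta_{N,N'}=[\Psi_N-\Psi_{N'}]+\|B_N-B_{N'}\|_{\alpha\to-\alpha}+\|S_N-S_{N'}\|_{-\alpha}
\]
tends to zero, uniformly in time. Finally, $\Psi_N$ converges in probability in $C([0,T],\cC^{-\sigma-\epsilon})$ for all $T,\epsilon>0$.
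\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}(ii)]
We may assume $\gamma'>1$. Choose $\gamma'<\gamma''<s<\gamma$, and then $\kappa$ so small that $\gamma''+2\kappa<s$ and $s+\alpha<2$. The data $\Pi_Nv_0$ converge in $H^s$ and in $\cC^{\gamma''}$. Below, ``bounded'' means bounded in probability, uniformly in $N$. Each step applies the linear estimate of Lemma~\ref{lem:gronwall} to \eqref{eq:v}.

\emph{Step 1: Sobolev bound.} By \eqref{eq:cdfi}, $\sup_{t\le T}\|v_N\|_0$ is bounded. The estimate \eqref{eq:G} is then linear in $\|v_N\|_s$. Lemma~\ref{lem:gronwall} shows that $v_N$ is bounded in $C([0,T],H^s)$.

\emph{Step 2: Sobolev convergence.} Let $u=v_N-v_{N'}$ and $w=(K_N+K_{N'}+\|v_N\|_s+\|v_{N'}\|_s)^2$. By \eqref{eq:Glip},
\[
\|\cL u\|_{-\alpha}\lesssim w\|u\|_s+w\,\eta_{N,N'}\,.
\]
In every $L^p(0,T)$ with $p<\infty$, $w$ is bounded and $w\,\eta_{N,N'}$ tends to zero in probability. Hence $v_N$ converges in probability in $C([0,T],H^s)$. The limit solves \eqref{eq:v} with the limiting $(\Psi,B,S)$. The same estimate shows that it is the only solution in this space, and that it depends continuously on $v_0$ and $(\Psi,B,S)$.

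\emph{Step 3: H\"older bound.} We omit $N$ and set $b=(s-\alpha)/2\in(0,\frac12)$. Since $\ang m^b\ang l^{\alpha+b}\le\ang k^s$, we have $\|v^*\|_{-b\to\alpha+b}\le\|v\|_s$. Hence $\Psi v^*$ and its adjoint map $H^{-b}$ to $H^b$ with norm at most $K_b\|v\|_s$, and
\[
\|\rho\|_{-b\to b}\le2K_b\|v\|_s+\|v\|_s^2\,.
\]
By \eqref{eq:dirichlet} we also have
\[
\|v\delta_y^M\|_0\le\|v\|_s\|\delta_y^M\|_{-1/2-b}\lesssim M^{\sigma-b}\|v\|_s\,,\qquad\|v\delta_y^M\|_1\lesssim M^\kappa\|v\|_{\cC^{\gamma''}}\,.
\]
The two terms of $G=\sum_c(\rho\phi+Bv)$ therefore satisfy
\begin{align*}
|\Pi_M(\rho\phi)(x,y)|&\le\|\rho\|_{-b\to b}\|\delta_x^M\|_{-b}\|\phi\delta_y^M\|_{-b}\lesssim(K_b+\|v\|_s)^3M^{d/2-s+2\kappa}\,,\\
|\Pi_M(Bv)(x,y)|&\le\|B\|_{1\to-\kappa}\|\delta_x^M\|_\kappa\|v\delta_y^M\|_1\lesssim K_b\|v\|_{\cC^{\gamma''}}M^{1/2+2\kappa}\,.
\end{align*}
Put $\beta=\max(\frac12,\frac d2-s)+2\kappa$, so that $\gamma''+\beta<2$. By \eqref{eq:besov},
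\begin{equation}\label{eq:holder}
\|\cL v\|_{\cC^{-\beta}}\lesssim K_b\|v\|_{\cC^{\gamma''}}+(K_b+\|v\|_s)^3\,.
\end{equation}
Lemma~\ref{lem:gronwall} shows that $v_N$ is bounded in $C([0,T],\cC^{\gamma''})$.

Since $H^s\subset\cC^{s-2}$, interpolation between Steps~2 and~3 gives convergence in $C([0,T],\cC^{\gamma'})$, as well as continuity in $v_0$. The convergence of $\phi_N=\Psi_N+v_N$ then follows from Lemma~\ref{lem:sto2}.

If $d=3$, then $\beta=\frac12+2\kappa$. By \eqref{eq:holder}, $v_N-e^{t(\Delta-1)}\Pi_Nv_0$ is bounded in $C([0,T],\cC^{3/2-3\kappa})$. We take $3\kappa<\epsilon$ and interpolate again.
\end{proof}

\begin{remark}\label{rem:split}
For $d=4$, \cite[Theorem~3.1]{CF} splits $v$ into $v^{(1)}=-\cL^{-1}\sum_c\Psi v^*\Psi$ and a slightly more regular part $v^{(2)}=v-v^{(1)}$. Our proof does not use this splitting, but it recovers the extra regularity. Indeed,
\[
-\cL v^{(2)}=S+\sum_c(Bv+\rho v+v\phi^*\Psi)\,.
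\]
With $b=\frac12-\kappa$, the values at $(x,y)$ of $\Pi_M(\rho v)$ and $\Pi_M(v\phi^*\Psi)$ are bounded by
\[
\|\rho\|_\HS\|\delta_x^M\|_0\|v\delta_y^M\|_0\qquad\text{and}\qquad\|\phi\|_{1\to b}\|v^*\delta_x^M\|_1\|\Psi\delta_y^M\|_{-b}\,.
\]
Both are $\lesssim(K_b+\|v\|_{\cC^{\gamma''}})^3M^{1/2+3\kappa}$. Each of $v_N^{(1)},v_N^{(2)}$ converges in $C([0,T],H^s)$ by Step~2 and Lemma~\ref{lem:prod}. As for $d=3$, it follows that $v_N^{(2)}-e^{t(\Delta-1)}\Pi_Nv_0$ converges in $C([0,T],\cC^{3/2-\epsilon})$ for every $\epsilon>0$.
\end{remark}

\section{Moment estimates for random fields and operators}\label{sec:sto}

\subsection{Renormalized sums}

We repeatedly use two bounds, valid for $d\le4$ and $|b|<\frac12$. Each follows by splitting the sum where $\ang m=\ang l$:
\begin{equation}\label{eq:sums}
\sum_{m\in\Z}\ang m^{2b}\ang{(m,l)}^{-2}\lesssim\ang l^{2b-1}\,,\qquad\sum_{l\in\Z^{d-1}}\ang l^{-2}\ang{(m,l)}^{-2}\lesssim\ang m^{-1}\,.
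\end{equation}

\begin{lemma}\label{lem:r}
If $d\le3$, then $|r(m)|\lesssim\log(2+|m|)$. If $d=4$, then $|r(m)|\lesssim|m|$, and
\[
r_2(m)=\sum_lR(m,l)\Gamma(m,l)^2-a_2\qquad\text{satisfies}\qquad|r_2(m)|\lesssim\log(2+|m|)\,.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:adm}, $|\Gamma(m,l)-\Gamma(0,l)|\lesssim\ang l^{-2}\min(1,m^2\ang l^{-2})$. Summing over $l$ gives the bounds on $r$, and hence $|R(k)|\lesssim\ang k$. Since $R(m,l)=r(m)+R(0,l)$,
\[
r_2(m)=r(m)\sum_l\Gamma(m,l)^2+\sum_lR(0,l)\big(\Gamma(m,l)^2-\Gamma(0,l)^2\big)\,.
\]
The first term is bounded, by \eqref{eq:sums}. The second is $\lesssim\sum_l\ang l^{-3}\min(1,m^2\ang l^{-2})\lesssim\log(2+|m|)$.
\end{proof}

\subsection{The Gaussian objects}

Let $\tilde X=\underline\cL^{-1}(RX)$ if $d=4$, where $R$ acts as a Fourier multiplier, and let $\tilde X=0$ otherwise. At a fixed time the pairs $(X_k,\tilde X_k)$ are independent centred Gaussian vectors. From $\E X_k(t)X_k(\tau)=\Gamma(k)e^{-|t-\tau|/\Gamma(k)}$ we get
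\begin{equation}\label{eq:cov}
\E X_k^2=\Gamma(k)\,,\qquad\E X_k\tilde X_k=\tfrac12R(k)\Gamma(k)^2\,,\qquad\E\tilde X_k^2\le R(k)^2\Gamma(k)^3\lesssim\ang k^{-4}\,.
\end{equation}
Let $f,g\in\{X,\tilde X\}$ and let $(w_l)$ be deterministic weights. The sum $\sum_lw_lf_{ml}g_{nl}$ has independent terms, and its mean is zero unless $m=n$. Thus
\begin{equation}\label{eq:var}
\operatorname{Var}\Big(\sum_lw_lf_{ml}g_{nl}\Big)\le2\sum_lw_l^2\,\E f_{ml}^2\,\E g_{nl}^2\,.
\end{equation}
We define
\[
B_0=XX^*-a_1=r+W\,,\qquad B_1=X\tilde X^*+\tilde XX^*-a_2=r_2+\tilde W\,,\qquad B_2=\tilde X\tilde X^*\,,
\]
where $B_1$ and $B_2$ are used only for $d=4$. By \eqref{eq:cov}, the matrices $W$ and $\tilde W$ are centred.

\begin{lemma}[Gaussian estimates]\label{lem:gauss}
For $f\in\{X,\tilde X\}$ and $0\le b<\frac12$, the following are $O(1)$:
\[
\text{(a) }\|f\|_{\alpha+b\to b}\,,\qquad\text{(b) }\|W\|_{\alpha\to-\kappa}\,,\qquad\text{(c) }\|\tilde W\|_\HS+\|B_2\|_\HS\,,\qquad\text{(d) }\|Wf\|_{-\sigma-\kappa}\,.
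\]
\end{lemma}

\begin{proof}
(a) The square of this norm is the operator norm of the matrix
\[
A_{mn}=\ang m^b\ang n^b\sum_l\ang l^{-2\alpha-2b}f_{ml}f_{nl}\,.
\]
Its mean is diagonal. Since $\ang m^{2b}\ang{(m,l)}^{-2}\le\ang l^{2b-2}$, the diagonal entries are $\lesssim\sum_l\ang l^{-3-2\kappa}\lesssim1$. By \eqref{eq:var} and \eqref{eq:sums},
\[
\E\|A-\E A\|_\HS^2\lesssim\sum_l\ang l^{-4\alpha-4b}\ang l^{4b-2}\lesssim1\,.
\]

(b) By \eqref{eq:var} and \eqref{eq:sums}, $\E W_{mn}^2\lesssim\ang m^{-1}$. Hence
\[
\E\|W\|_{\alpha\to-\kappa}^2\lesssim\sum_{m,n}\ang m^{-1-2\kappa}\ang n^{-2\alpha}\lesssim1\,.
\]

(c) By \eqref{eq:cov} and \eqref{eq:var}, both $\E\|\tilde W\|_\HS^2$ and $\E\|B_2-\E B_2\|_\HS^2$ are at most a constant times
\[
\sum_{l,m,n}\ang{(m,l)}^{-2}\ang{(n,l)}^{-4}\lesssim\sum_l\ang l^{-4}\lesssim1\,.
\]
The matrix $\E B_2$ is diagonal, with square-summable entries $\lesssim\ang m^{-1}$.

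(d) We have
\[
(Wf)_{ml}=\sum_n\sum_j\big(X_{mj}X_{nj}-\E X_{mj}X_{nj}\big)f_{nl}\,.
\]
The inner sums over $j\ne l$ of the brackets have second moment $\lesssim\ang m^{-1}$, as in (b). They are independent of the column $(f_{nl})_n$, whose entries are independent and centred. The terms with $j\neq l$ therefore contribute a second moment $\lesssim\ang m^{-1}\sum_n\E f_{nl}^2\lesssim\ang m^{-1}\ang l^{-1}$.

By the triangle inequality, the terms with $j=l$ have $L^2(\Omega)$ norm $\lesssim\ang{(m,l)}^{-1}\sum_n\ang{(n,l)}^{-2}\lesssim\ang{(m,l)}^{-1}$. Altogether $\E(Wf)_{ml}^2\lesssim\ang m^{-1}\ang l^{-1}$, and so
\[
\E\|Wf\|_{-\sigma-\kappa}^2\lesssim\sum_{m,l}\ang m^{-1-\kappa}\ang l^{-(d-1)-\kappa}\lesssim1\,.\qedhere
\]
\end{proof}

Lemma~\ref{lem:r} and \eqref{eq:cov} also show directly that the following Gaussian norms are $O(1)$:
\begin{equation}\label{eq:linear}
\|rX\|_{-\alpha}\quad(d\le3)\,,\qquad\|r\tilde X\|_{-1-\kappa}+\|r_2X\|_{-1-\kappa}+\|r_2\tilde X\|_{-\alpha}\quad(d=4)\,.
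\end{equation}

\subsection{Objects built from the shift}

\begin{proof}[Proof of Lemma~\ref{lem:sto1}]
Put $Z=X-\tilde X$ and $U=\Psi-Z$. We first show that $\|U\|_\alpha$, $\|Q\|_\alpha$ and $\|S\|_{-\alpha}$ are $O(1)$. If $d\le3$, then $U=Q=0$ and $S=\Pi\sum_c(rX+WX)$, so this follows from \eqref{eq:linear} and Lemma~\ref{lem:gauss}(d).

Let $d=4$. On $V$ we have
\[
\|e^{-t/\Gamma}\|_{-1-\kappa\to\alpha}\lesssim t^{-3/4-\kappa}e^{-t/(2\Lambda)}\,,
\]
which is integrable in $t$. By Minkowski's inequality, $\cL^{-1}$ and $\underline\cL^{-1}$ send processes that are $O(1)$ in $H^{-1-\kappa}$ to processes that are $O(1)$ in $H^\alpha$. Since $\sum_crX=RX$,
\[
P=\tilde X+Y\,,\qquad Y=\underline\cL^{-1}\Pi\sum_cWX\,,
\]
and $\|Y\|_\alpha=O(1)$ by Lemma~\ref{lem:gauss}(d). Inserting this in the definition of $Q$ gives
\[
\cL Q=\Pi\sum_c\big(B_0\tilde X+B_1X+I\big)\,,\qquad I=B_0Y+(XY^*+YX^*)X\,.
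\]
Each $\|B_i\|_{\alpha\to-\alpha}$ is $O(1)$ by Lemmas~\ref{lem:r} and~\ref{lem:gauss}. Lemma~\ref{lem:prod} then shows that $I$ and $\tilde WX$ are $O(1)$ in $H^{-\alpha}$. The remaining terms $r\tilde X$, $W\tilde X$ and $r_2X$ are $O(1)$ in $H^{-1-\kappa}$. Hence $Q$ and $U=Q-Y$ are $O(1)$ in $H^\alpha$.

To estimate $S$, apply \eqref{eq:expand} to $\Psi=Z+U$. We have $ZZ^*-a=B_0-B_1+B_2$, so
\[
(ZZ^*-a)Z=B_0X-B_0\tilde X-B_1X+B_1\tilde X+B_2Z\,.
\]
In \eqref{eq:shift}, the first three terms cancel against $\cL(Q-P)$. This leaves
\[
S=\Pi\sum_c\big(r_2\tilde X+\tilde W\tilde X+B_2Z+I\big)+\Pi G(Z,ZZ^*-a,U)\,.
\]
Every term is $O(1)$ in $H^{-\alpha}$, by \eqref{eq:linear}, Lemmas~\ref{lem:prod} and~\ref{lem:gauss}, and \eqref{eq:G}.

In every dimension we now have $[\Psi]\le[Z]+\|U\|_0=O(1)$. Moreover $B=(ZZ^*-a)+ZU^*+UZ^*+UU^*$, so Lemma~\ref{lem:prod} gives
\begin{equation}\label{eq:B}
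\big\|B-(r-\mathbf 1_{d=4}\,r_2+W)\big\|_\HS=O(1)\,.
\end{equation}
This bounds $\|B\|_{\alpha\to-\alpha}$. Finally, $\|\Psi\|_{-\sigma-\kappa}=O(1)$ by \eqref{eq:cov}. The field $\Psi$ is translation invariant in law and lies in a chaos of bounded order, so Lemma~\ref{lem:upgrade} bounds it in $\cC^{-\sigma-2\kappa}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sto2}]
\emph{Bounds.} We have $\|\Psi\|_{\alpha+b\to b}\le\|Z\|_{\alpha+b\to b}+\|U\|_b=O(1)$, and $\|B\|_{1\to-\kappa}=O(1)$ by \eqref{eq:B}. Lemma~\ref{lem:upgrade} gives the bound on $S$. It also applies to the $H^{-b}$-valued polynomials $y\mapsto\Psi\delta_y^M$, because by \eqref{eq:sums}
\[
\E\int\|\Psi\delta_y^M\|_{-b}^2\,\mathrm dy\lesssim\sum_{|l|_\infty\le M}\ang l^{-1-2b}+\E\|U\|_0^2\lesssim M^{2(\sigma-b)}\,.
\]

\emph{Convergence of $\eta_{N,N'}$.} The previous proof builds $\Psi$, $B$ and $S$ by bounded multilinear maps and time integrals that do not depend on $N$. Its inputs are stationary in time. They are the matrices $r,r_2$ in the norm $\|\cdot\|_{\alpha\to-\alpha}$, the objects of Lemma~\ref{lem:gauss} with $b=0$, and those of \eqref{eq:linear}. It suffices to show that these are Cauchy in every $L^p(\Omega)$.

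By dominated convergence in the proof of Lemma~\ref{lem:r}, $r(m)$ and $r_2(m)$ converge for each $m$. They are $\lesssim\ang m$ and $2\alpha>1$, so the matrices converge too. It also follows that each $X_k$ and each $\tilde X_k$ converges in $L^p(\Omega)$.

Now repeat the second moment computations above for the difference between the cut-offs $N$ and $N'$. The independence properties still hold, since for every $N$ the coordinates with index $k$ depend only on $\xi_k$. Each term of the resulting series tends to zero and is dominated by a multiple of the same summable bound as before. The series therefore tend to zero. For the diagonal entries in (a) this convergence is uniform in $m$, because $\E(f^N_{ml}-f^{N'}_{ml})^2\lesssim\ang{(m,l)}^{-2}$ forces the supremum over $m$ of this quantity to tend to zero for each $l$. Hypercontractivity gives the higher moments.

\emph{Convergence of $\Psi_N$.} The free field without cut-off belongs to $C([0,T],\cC^{-\sigma-\epsilon/2})$, so its projections $X_N$ converge in $C([0,T],\cC^{-\sigma-\epsilon})$. For $d=4$, the argument just given shows that $P_N(0)$ is Cauchy in $L^2(\Omega;H^{-\kappa})$ and that $\cL(Q_N-P_N)$ is Cauchy in $L^2(\Omega;H^{-2-\kappa})$, uniformly in time. By Lemmas~\ref{lem:upgrade} and~\ref{lem:gronwall}, $Q_N-P_N$ converges in $C([0,T],\cC^{-3\kappa})$.
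\end{proof}

\appendix

\section{Besov spaces}

We take $\cC^s=B^s_{\infty,\infty}$ with the usual smooth Littlewood--Paley blocks, and refer to \cite{BCD} for embeddings, interpolation and heat kernel bounds. The blocks in \cite{CF} are sharp. By \eqref{eq:dirichlet}, the two scales embed into each other with an arbitrarily small loss of regularity.

A block of frequency $2^j$ is unchanged when $f$ is replaced by $\Pi_Mf$ with $M$ a large enough fixed multiple of $2^j$. Hence, for $\beta\ge0$,
\begin{equation}\label{eq:besov}
\|f\|_{\cC^{-\beta}}\lesssim\sup_{M\text{ dyadic}}M^{-\beta}\|\Pi_Mf\|_{L^\infty}\,.
\end{equation}

\begin{lemma}\label{lem:gronwall}
Let $E^s$ denote $H^s$ or $\cC^s$, let $0\le s+\beta<2$ and let $T>0$. There are $p,C<\infty$ with the following property. If $u\in C([0,T],E^s)$ and $\|(\partial_t+1-\Delta)u\|_{E^{-\beta}}\le w\|u\|_{E^s}+h$ for functions $w,h\ge0$ of time, then
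\[
\sup_{t\le T}\|u(t)\|_{E^s}^p\le C\Big(\|u(0)\|_{E^s}^p+\int_0^Th^p\Big)\exp\Big(C\int_0^Tw^p\Big)\,.
\]
\end{lemma}

\begin{proof}
The heat semigroup maps $E^{-\beta}$ to $E^s$ with norm $\lesssim t^{-(s+\beta)/2}$. For large $p$, this function lies in $L^{p/(p-1)}(0,T)$. Duhamel's formula and H\"older's inequality give
\[
\|u(t)\|_{E^s}^p\lesssim\|u(0)\|_{E^s}^p+\int_0^t\big(w^p\|u\|_{E^s}^p+h^p\big)\,,
\]
and Gronwall's lemma applies.
\end{proof}

\begin{lemma}\label{lem:upgrade}
For dyadic $M$, let $f_M$ be a random trigonometric polynomial on $\T^n$, of degree at most $M$ in each variable and with values in a Hilbert space. Suppose that the $f_M$ are translation invariant in law and lie in a chaos of bounded order. Then, for all $p<\infty$ and $\beta\ge0$,
\[
\Big\|\sup_MM^{-\beta-\kappa}\|f_M\|_{L^\infty}\Big\|_{L^p(\Omega)}\lesssim\sup_MM^{-\beta}\big(\E\|f_M\|_{L^2}^2\big)^{1/2}\,.
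\]
In particular, $\|f\|_{L^p(\Omega;\cC^{-\beta-\kappa})}\lesssim\|f\|_{L^2(\Omega;H^{-\beta})}$ for a translation invariant field $f$ in such a chaos.
\end{lemma}

\begin{proof}
Bernstein's inequality for the scalar polynomial $|f_M|^2$ gives $\|f_M\|_{L^\infty}^p\lesssim M^n\int|f_M|^p$ for $p\ge2$. By translation invariance and hypercontractivity,
\[
\E\|f_M\|_{L^\infty}^p\lesssim M^n\big(\E\|f_M\|_{L^2}^2\big)^{p/2}\,.
\]
Take $p>n/\kappa$, multiply by $M^{-p(\beta+\kappa)}$ and sum over $M$. For the last claim take $f_M=\Pi_Mf$ and use \eqref{eq:besov}.
\end{proof}

\section{Other choices of the counterterm}\label{app:const}

Write $\nu_{\Gamma,a'}$ for the measure \eqref{eq:nu} with $a'$ in place of $a=a(\Gamma)$.

\begin{lemma}\label{lem:const}
The bound \eqref{eq:laplace} holds for $\nu_{\Gamma,a'}$, uniformly in admissible $\Gamma$ and in $a'\le a(\Gamma)+\Lambda$.
\end{lemma}

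\begin{proof}
For $a'=a+\Lambda$, repeat the proof with $a_2-\Lambda$ in place of $a_2$. If $d=4$, the bound on $r_2$ is unaffected. If $d\le3$, then $B$ changes by $-\Lambda$ and $S$ by $-d\Lambda X$, which is $O(1)$ in $H^{-\alpha}$.

For $\mu\ge0$, the covariance $\Gamma_{(\mu)}=\Gamma/(1+\mu\Gamma)$ is admissible with the same $\Lambda$, and $\nu_{\Gamma_{(\mu)},a'}=\nu_{\Gamma,a'-\mu/d}$. The continuous function $\mu\mapsto a(\Gamma_{(\mu)})+\Lambda-\mu/d$ tends to $-\infty$, so it takes every value below $a(\Gamma)+\Lambda$.
\end{proof}

The measure used in \cite[Section~4]{CF} has density proportional to $\exp(-\|\phi\|_{M^4}^4+2d(a_1-\hat a_2)\|\phi\|_{L^2}^2)$ with respect to $g_{\Gamma^t}$. Here $a_1,a_2$ refer to $\Gamma^t$, and
\[
\hat a_2=\sum_l\int_0^tR^u(0,l)\,\partial_u\big(\Gamma^u(0,l)^2\big)\,\mathrm du\,,
\]
where $r^u$ and $R^u$ are built from $\Gamma^u$. Under this measure $\sqrt2\phi$ has law $\nu_{2\Gamma^t,a'}$ with $a'=2a_1-2\hat a_2$, while $a(2\Gamma^t)=2a_1-8a_2$. Since $a_2\le0$, Lemma~\ref{lem:const} applies, after enlarging $\Lambda$, once we know that $-\hat a_2\le-a_2+C$ uniformly in $t$.

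For $d\le3$, $\hat a_2$ is bounded by Lemma~\ref{lem:r}. For $d=4$, write $\Gamma^u(k)=g_u(|k|^2)$. Then $-r^u(m)=\sum_lh(l)$ with $h(l)=g_u(|l|^2)-g_u(|l|^2+m^2)$. We have $|\nabla h(l)|\lesssim\ang l^{-3}\min(1,m^2\ang l^{-2})$ uniformly in $u$. Up to an error $\lesssim\log(2+|m|)$, the sum therefore equals
\[
\int_{\R^3}h=2\pi\int_0^\infty g_u(z)\Big(\sqrt z-\sqrt{(z-m^2)_+}\Big)\,\mathrm dz\,,
\]
which is non-decreasing in $u$. Hence $-R^u(0,l)\le-R^t(0,l)+C\log(2+|l|)$ for $u\le t$. As $\partial_u\Gamma^u\ge0$ and $\sum_l\ang l^{-4}\log(2+|l|)<\infty$, this gives $-\hat a_2\le-a_2+C$.

\end{document}
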